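# Spherical geometry and Liouville integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the cosine law for spherical triangles, imposed on a doubly periodic lattice, is linearized on Prym varieties. For long periods we determine exactly when it is Liouville integrable: it is so on square tori, and it is not for most period lattices. The same criterion governs star-triangle transformations of periodic electrical networks.

## 1. Introduction

Discrete systems are called integrable in two senses. A lattice equation is integrable if it is multidimensionally consistent [3]. A map is integrable if it is Hamiltonian and has enough integrals in involution. Periodic boundary conditions turn a lattice equation into a map, and one commonly expects the first property to imply the second. For the discrete KP equation in its dimer form, Liouville integrability is a theorem of Goncharov and Kenyon [11].

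Petrera and Suris [16] showed that the spherical cosine law is integrable in both senses. As a lattice equation, it is the symmetric discrete Darboux system, a form of the discrete CKP equation. Their dynamical system is its smallest periodic reduction, with one triangle per period. To our knowledge, the Hamiltonian nature of larger reductions has remained unknown.

In this paper we show that the answer depends on the arithmetic of the periods. Let $\Lambda$ be a sublattice of finite index $N$ in $A_2=\{n\in\mathbb Z^3: n_1+n_2+n_3=0\}$. The cosine law with periods $\Lambda$ defines a map $\Phi_\Lambda$ in dimension $3N$. Put
$$
d_i=\gcd\{\lambda_i:\lambda\in\Lambda\},\qquad 
\mathcal R=\{\lambda\in\Lambda\setminus\{0\}:\ \lambda_i\in\{0,\pm d_i\}\ \text{ for } i=1,2,3\}. \tag{1}
$$
We call a map of a variety $X$ *Liouville integrable* if it preserves a Poisson bracket of some rank $2r$ and has $\dim X-r$ independent integrals in involution. Brackets and integrals may be multivalued algebraic functions, so the notion is insensitive to square roots and to finite covers.

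The main results are the following.

- For every $\Lambda$, a power of $\Phi_\Lambda$ is a translation on a family of Prym varieties (Sect. 3).

- If $\mathcal R\neq\emptyset$, then $\Phi_\Lambda$ is Liouville integrable, with $|\mathcal R|/2$ independent compatible rational brackets (Sect. 4). In particular, the cosine law on the $m\times m$ torus is tri-Hamiltonian.

- There is a constant $R$ such that, if $\Lambda$ has no nonzero vector shorter than $R$, then $\Phi_\Lambda$ is Liouville integrable **if and only if** $\mathcal R\ne\emptyset$ (Sect. 5). For instance, shearing a large $m\times m$ torus by one lattice step destroys Liouville integrability. Lattices with a short period and $\mathcal R=\emptyset$ are not decided here.

- The same dichotomy holds for periodic electrical networks (Sect. 6). For long periods, this answers the question of George [9] on a Poisson structure compatible with the star-triangle move.

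The facts about spectral curves that we need are collected in Sect. 2.

## 2. Spectral curves with an involution

### 2.1. Curves and Prym varieties

Let $\Lambda$ be a lattice of rank two and $T=\operatorname{Hom}(\Lambda,\mathbb C^*)$, with monomials $z^m$, $m\in\Lambda$. Let $\Delta$ be a lattice polygon symmetric about the origin, and let $|\cdot|$ be the norm with unit ball $\Delta$. Denote by $A_t$, resp. $A_t^\circ$, the span of the monomials with $|m|\le t$, resp. $|m|<t$.

The involution $\sigma(z)=z^{-1}$ has four fixed points, one of which is the unit $o$. We consider three spaces $W\subset A_1$ of polynomials with $\sigma^*P=\kappa P$:

- **(E)** all even polynomials, $\kappa=1$;
- **(O)** all odd polynomials, $\kappa=-1$;
- **(N)** the even polynomials vanishing at $o$, $\kappa=1$.

Let $V\subset A_1^\circ$ consist of the polynomials of parity $-\kappa$. It is spanned by
$$a_m=z^m-\kappa z^{-m},\qquad |m|<1 .$$

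For generic $P\in W$, the curve $P=0$ is irreducible, and it is smooth except for a node at $o$ in case (N). In cases (E) and (N) it passes through no other fixed point. The edge polynomials of $P$ have simple roots. Let $C$ be the smooth compact model of the curve. An edge of $\Delta$ with primitive outer normal $\nu$ carries as many points at infinity as its lattice length, and $z^m$ has order $-\nu(m)$ at each of them.

Let $\zeta_1,\zeta_2$ be logarithmic coordinates on $T$, and put
$$P_0=P,\qquad P_i=\partial P/\partial\zeta_i,\qquad \omega_0=d\zeta_1/P_2=-d\zeta_2/P_1 .$$
Then $\sigma^*\omega_0=\kappa\omega_0$. The anti-invariant holomorphic differentials on $C$ are $a\omega_0$ with $a\in V$, so the Prym variety has dimension $h=\dim V$. Allowing simple poles at infinity gives $y\omega_0$ with $y\in A_1$ of parity $-\kappa$.

Let $K$ be the part of $\operatorname{div}\omega_0$ at infinity, and let $B\subset\mathbb P(W)$ be the open set of generic curves. Let $\mathcal P\to B$ be the variety of triples consisting of a curve, a numbering of the pairs $\{p,\sigma p\}$ of points at infinity on each pair of opposite edges, and a divisor class $E$ with $E+\sigma E\sim K$. Its fibres are finite unions of translates of the Prym variety. In cases (E) and (O), Pick's formula gives
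$$\dim\mathcal P=\dim B+h=\operatorname{area}\Delta .$$
A *shift* of $\mathcal P$ is a map which renumbers the points at infinity and adds to $E$ a fixed integer combination of the divisors $p-\sigma p$.

### 2.2. Residues and periods

Let $\operatorname{Res}y$ be the sum of the residues of $y\,d\zeta_1\wedge d\zeta_2/(P_1P_2)$ at the critical points of $P$ in $T$. It defines a nondegenerate pairing on $\mathcal M=\mathbb C[\Lambda]/(P_1,P_2)$. For real $t\ge0$ one has
$$
A_t\cap(P_1,P_2)=A_{t-1}P_1+A_{t-1}P_2, \tag{2}
$$
$$
\text{the annihilator of } A^\circ_{2-t}\text{ in }\mathcal M\text{ is the image of }A_t . \tag{3}
$$
Formula (2) is due to Kouchnirenko [13]. Statement (3) follows from the Euler–Jacobi theorem $\operatorname{Res}A_2^\circ=0$ of [12], together with the symmetry $t\leftrightarrow 2-t$ of the Newton filtration on $\mathcal M$; see [7, §4].

Put $\varphi(y)=\operatorname{Res}(y/P)$, omitting the point $o$ in case (N). This functional vanishes on polynomials of parity $-\kappa$.

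It describes the variation of periods, as in [2]. Indeed, the deformation $P+tu$, $u\in W$, lifts to the vector fields
$$X_1=\partial_t-(u/P_2)\partial_{\zeta_2},\qquad X_2=\partial_t-(u/P_1)\partial_{\zeta_1}.$$
For generic $\zeta_1,\zeta_2$ they have disjoint poles on $C$ and preserve the points at infinity. Moreover, $\omega_0(X_1-X_2)=u/(P_1P_2)$. So the Kodaira–Spencer class pairs with $ya\,\omega_0^2$, for $y,a$ as in Sect. 2.1, to give the sum of the residues of $uya\,\omega_0/(P_1P_2)$ at $P=P_2=0$. By the residue theorem on the curve $P_2=0$, this sum is $\pm\varphi(uya)$. The node contributes nothing, since $uya$ vanishes there to fourth order.

Hence, if $b_j\omega_0$ are the normalized Prym differentials and $\tau$ is their period matrix,
$$
\partial_u\tau_{jk}=\mathrm{const}\cdot\varphi(ub_jb_k),\qquad \mathrm{const}\neq 0. \tag{4}
$$
Also, suppose $y\omega_0=d\log g$ for a family of functions $g$ with zeros and poles only at infinity. Then $y\omega_0(X_1-X_2)=X_1\log g-X_2\log g$ is a coboundary, so
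$$
\varphi(uya)=0\qquad\text{for all } u\in W,\ a\in V. \tag{5}
$$

## 3. Spherical triangles and periodic Darboux system

Following [16], assign an angle to each square of $\mathbb Z^3$. Let $x_{ij}(n)$ and $s_{ij}(n)$ be its cosine and sine for the square spanned by $e_i,e_j$ at the base point $n$. Let $T_k$ be the unit translation in direction $k$, and let $(i,j,k)$ be any permutation of $(1,2,3)$. The cosine and sine laws read
$$
T_kx_{ij}=\frac{x_{ij}+x_{ik}x_{jk}}{s_{ik}s_{jk}},\qquad 
T_ks_{ij}=\frac{\sqrt d}{s_{ik}s_{jk}}, \tag{6}
$$
where $d=1-x_{12}^2-x_{13}^2-x_{23}^2-2x_{12}x_{13}x_{23}$.

The squares with base points in $A_2$ form a surface that carries the Cauchy data. Modulo $\Lambda$ it is a torus with $3N$ squares. Periodic signs $\eta_i(n)$ on the edges, with product $1$ around each square, act on solutions by
$$x_{ij}\mapsto\eta_i\eta_jx_{ij},\qquad s_{ij}\mapsto\eta_i(T_j\eta_i)s_{ij}.$$
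This finite gauge group absorbs the choice of $\sqrt d$. Let $X_\Lambda$ be the space of complex $\Lambda$-periodic Cauchy data modulo gauge. It is irreducible of dimension $3N$, and $T_1$ induces a rational map $\Phi_\Lambda$ of it. For $N=1$ this is the discrete Euler top of [16], up to the choice of signs.

The relevant polygon is the hexagon
$$\Delta=\{m\in A_2\otimes\mathbb R:\ |m_i|\le N\}.$$
With respect to $\Lambda$, it has area $3N$, normals $\pm m_i/d_i$, and edges of lattice length $d_i$. Let $p_i(k)$, $k\in\mathbb Z/d_i$, be the points at infinity on the edge $m_i=-N$, and let $D_i$ be their sum. Then
$$\operatorname{div}z^\lambda=\sum_i(\lambda_i/d_i)(D_i-\sigma D_i).$$

Algebro-geometric solutions of the symmetric Darboux system go back to [1] and to Grinevich; see [4]. For the related Ising model see [10]. We need a version that accounts for generic periodic data.

**Theorem 1.** *In one of the cases (E), (O), the space $X_\Lambda$ is birational to an irreducible component of $\mathcal P$. Under this identification $\Phi_\Lambda$ is a shift, and $\Phi_\Lambda^{d_1}$ is the translation by $D_1-\sigma D_1$.*

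*Proof.* *Step 1: divisors.* In either case, consider divisors $E$ with $E+\sigma E=\operatorname{div}\omega$, where $\omega$ is an anti-invariant meromorphic differential. They exist, because such an $\omega$ has even order at fixed points, and their classes fill whole components of $\mathcal P$.

On each such component, generically $H^0(E)=0$. Otherwise a nonzero section $\psi$ would extend to first order in all Prym directions. By Serre duality, the holomorphic differential $\psi\,\sigma^*\psi\,\omega$ would then annihilate the anti-invariant part of $H^1(\mathcal O_C)$. This is impossible, since that differential is anti-invariant and nonzero.

Define $E(n)$ by $E(0)=E$ and $E(n+e_i)=E(n)+p_i-\sigma p_i$, where $p_i=p_i(n_i)$. For very general $E$ we have $H^0(E(n))=0$ for all $n$. Since $\deg E(n)$ is the genus minus one, $\dim H^0(E(n)+F)=\deg F$ for effective $F$.

*Step 2: triangles.* On the three-dimensional space $H^0(E(n)+p_1+p_2+p_3)$ put
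$$\langle\psi,\psi'\rangle=\sum_i\operatorname{res}_{p_i}\psi\,\sigma^*\psi'\,\omega .$$
This form is symmetric, by the residue theorem and $\sigma^*\omega=-\omega$.

Let $\psi_i(n)$ span $H^0(E(n)+p_i)$. As a section of this bundle it vanishes neither at $p_i$ nor at $\sigma p_i$. We may therefore normalize $\langle\psi_i,\psi_i\rangle=1$, which fixes $\psi_i$ up to sign. A section is orthogonal to $\psi_k$ exactly when it vanishes at $\sigma p_k$. Hence
$$\psi_k^\perp=H^0(E(n+e_k)+p_i+p_j),$$
and on this space the forms at $n$ and at $n+e_k$ agree.

So $T_k\psi_i$ is a unit vector orthogonal to $\psi_k$ in the plane of $\psi_i,\psi_k$. With $x_{ik}=-\langle\psi_i,\psi_k\rangle$, this says
$$
T_k\psi_i=\frac{\psi_i+x_{ik}\psi_k}{s_{i|k}},\qquad s_{i|k}^2=1-x_{ik}^2 . \tag{7}
$$
Thus the $\psi_i$ are the vertices of the polar of a complex spherical triangle, whose own vertices are $v_i=T_jT_k\psi_i$.

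*Step 3: signs.* We have $E(n+\lambda)=E(n)+\operatorname{div}z^\lambda$ and $z^\lambda\sigma^*z^\lambda=1$. So we can choose the signs to satisfy $\psi_i(n+\lambda)=z^{-\lambda}\psi_i(n)$, and the coefficients in (7) are then periodic.

Call a square *twisted* if $s_{i|k}=-s_{k|i}$. Changing the sign of $\psi$ on one edge of the Cauchy torus reverses this property on the two adjacent squares. We can therefore arrange that no square is twisted, or that only one prescribed square is. The remaining freedom is the gauge group. We obtain a point of $X_\Lambda$ or of a twisted copy $X'_\Lambda$, which is also irreducible of dimension $3N$.

In the untwisted case, taking scalar products in (7) gives the first equation of (6). Choose the signs of the $v_i$ so that $\langle\psi_i,v_i\rangle=\sqrt d/s_{jk}$. Pairing the expression (7) for $T_j(T_k\psi_i)$ with $v_i$ gives $T_ks_{i|j}=\sqrt d/(s_{ik}s_{jk})$. So the next layer is untwisted and (6) holds.

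*Step 4: injectivity.* Extend $z$ to a character of $\mathbb Z^3$ and write $\psi_i(n)=z^{-n}\hat\psi_i(n)$, with $\hat\psi_i$ periodic. For $n\in e_1+A_2$, equation (7) expresses $\psi_i(n)$ in two ways, which gives
$$
z_j\,\frac{\hat\psi_i+x_{ij}\hat\psi_j}{s_{i|j}}(n-e_j)=z_k\,\frac{\hat\psi_i+x_{ik}\hat\psi_k}{s_{i|k}}(n-e_k).
$$
These are $3N$ linear equations in $3N$ unknowns. Their determinant $\mathcal D$ is homogeneous of degree $3N$, and has degree at most $2N$ in each $z_i$. So its Newton polygon lies in a translate of $\Delta$. The coefficient of $z_1^{2N}z_2^N$ is a product of $3\times 3$ determinants, each of the form $\pm1/s_{3|1}$, and is nonzero.

Since $\mathcal D$ vanishes on $C$, it equals $P$ up to a monomial factor. The Cauchy data thus determine $C$. The system has corank one at smooth points of $C$, so the data also determine the functions $\psi_i(n)$, $n\in A_2$, up to a common factor. By (7), they determine these functions on all later layers, up to signs.

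The functions $\psi_1(n+re_1)$, $0\le r\le M$, form a basis of $H^0(E(n)+F)$, where $F$ is supported on $D_1$ and has degree $M+1$. For large $M$ this system has no base points, so it determines $E(n)$ away from $D_1$. The direction $e_2$ determines $E(n)$ away from $D_2$. We recover the class of $E$, and the numbering from the differences $E(n+e_i)-E(n)$.

*Step 5: conclusion.* By Step 4 and the dimension count, each component of Step 1 maps birationally onto $X_\Lambda$ or onto $X_\Lambda'$. A component of type (E) and one of type (O) cannot both map onto $X'_\Lambda$, since a generic determinant $\mathcal D$ cannot be both even and odd. So some component maps onto $X_\Lambda$, and by injectivity it is unique. The map $T_1$ replaces $E$ by $E(e_1)$ and renumbers the points $p_1(k)$ cyclically. $\square$

## 4. Prym varieties and invariant Poisson brackets

For any polygon $\Delta$ as in Sect. 2, let $\mathcal R$ be the set of nonzero $\lambda\in\Lambda$ such that $|\nu(\lambda)|\le1$ for all primitive edge normals $\nu$. For the hexagon of Sect. 3, this is the set (1).

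An odd polynomial $f$ supported in $\mathcal R$ defines a Poisson structure $f\,\partial_{\zeta_1}\wedge\partial_{\zeta_2}$ on the toric surface, and $\sigma$ reverses its sign. Such involutions are a known source of Lagrangian fibrations by Prym varieties; see [14] for K3 surfaces and [8] for Poisson surfaces. We give a direct construction, using Mumford's summation of 2-forms over zero-cycles [15], from which invariance under the dynamics can be read off.

**Theorem 2.** *In each of the cases (E), (O), (N), every nonzero odd polynomial $f$ supported in $\mathcal R$ defines a rational Poisson bracket $\Pi_f$ on $\mathcal P$ of rank $2h$. It is invariant under all shifts, the functions on $B$ are in involution, and $\Pi_f$ depends linearly on $f$.*

*Proof.* The condition on the support gives $fV\subset W$. Choose a basis $b_1,\dots,b_h$ of $V$. The families $P+f\sum t_kb_k$ are the fibres of the projection $\mathbb P(W)\dashrightarrow\mathbb P(W/fV)$, and they foliate an open part of $B$.

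Fix one leaf, and let $\mathcal C$ be the total space of its curves. Differentiating the equation of the curve gives, on $\mathcal C$,
$$
\varpi:=\frac{d\zeta_1\wedge d\zeta_2}{f}=\sum_k dt_k\wedge\frac{b_k\,d\zeta_1}{P_2}=-\sum_k dt_k\wedge\frac{b_k\,d\zeta_2}{P_1}. \tag{8}
$$
The first expression shows that $\varpi$ is closed. The other two show that it is holomorphic over $T$. This includes the branches of the node, where the $b_k$ vanish.

At a point at infinity, choose the coordinates so that $\xi=e^{\zeta_1}$ is a local parameter and $e^{\zeta_2}$ is finite and nonzero. Then $b_k/P_2=O(\xi)$, so $\varpi$ is a holomorphic multiple of $d\xi$. Hence $\varpi$ is holomorphic on $\mathcal C$, and it vanishes on each section at infinity.

Sum $\varpi$ over the points of an effective divisor of large degree. This gives a closed holomorphic 2-form on the relative symmetric power of $\mathcal C$. That power is a projective bundle over the relative Picard variety, so the form descends. By additivity we obtain a closed 2-form $\Omega$ on the Picard varieties of all degrees, whose pull-back by a family of divisors $\sum n_jq_j$ is $\sum n_jq_j^*\varpi$. Points at infinity contribute zero, so $\Omega$ is invariant under shifts.

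Let $w_k=\sum_j n_j\int^{q_j}b_k\omega_0$. These are linear coordinates on the translates of the Prym variety. By (8), the restriction of $\Omega$ to $\mathcal P$ over our leaf is
$$\Omega=\sum_k dt_k\wedge dw_k+(\text{terms } dt_k\wedge dt_l).$$
It is symplectic with Lagrangian fibres. Inverting it leaf by leaf gives $\Pi_f$. For functions $F,F'$ on $B$ we find $\{F,F'\}=0$ and, with a suitable sign convention,
$$
\{F,w_k\}=\partial_{fb_k}F. \tag{9}
$$

By (9), the bivector $\Pi_{f+f'}-\Pi_f-\Pi_{f'}$ is tangent to the fibres. It is holomorphic, hence constant along each connected fibre. Each connected fibre contains a point where $2E-K\sim E-\sigma E$ is torsion. Such points extend to local sections over $B$. A multiple of $E$ is then equivalent to a divisor at infinity, so these sections are Lagrangian for every $f$. Taking one of them as the origin $w=0$, we get $\{w_k,w_l\}=0$ along it for every $f$. Thus the difference vanishes. $\square$

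Since $\dim B=\dim\mathcal P-h$, Theorems 1 and 2 yield the following.

**Corollary 1.** *If $\mathcal R\ne\emptyset$, then $\Phi_\Lambda$ is Liouville integrable with respect to every nonzero member of a linear family of compatible rational brackets, of dimension $|\mathcal R|/2$. For $\Lambda=mA_2$ this family is three-dimensional.*

## 5. Long periods and obstruction to Liouville integrability

Fix a lattice $\Lambda_0$ and a symmetric lattice polygon $\Delta_0$ which is not a parallelogram. For a sublattice $\Lambda\subset\Lambda_0$ of index $N$, put $\Delta=N\Delta_0$. The *length* of a vector is its norm with unit ball $\Delta_0$. Sect. 3 corresponds to $\Lambda_0=A_2$, with the hexagon of roots as $\Delta_0$.

**Theorem 3.** *There is a constant $R$, depending only on $\Delta_0$, such that the following holds in cases (E), (O), (N) whenever all nonzero vectors of $\Lambda$ have length at least $R$.*

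*(a) The translation by $D-\sigma D$, where $D$ is the divisor at infinity on one edge, has infinite order.*

*(b) Let $\Psi$ be a shift of infinite order of a component of $\mathcal P$. Every algebraic integral of $\Psi$ is a function on $B$. For every $\Psi$-invariant algebraic bivector field, the Hamiltonian vector fields of the integrals are given by (9), where $f$ is an odd polynomial supported in $\mathcal R$ whose coefficients depend on the point of $B$. In particular, if $\mathcal R=\emptyset$, then all integrals are Casimir functions.*

We will show that an invariant bivector satisfies the cubic condition of Donagi and Markman [6]. The main work is to solve that condition. This is done in three lemmas, which form an equivariant toric analogue of Donagi's symmetrizer lemma [5].

By Minkowski's second theorem, $\Lambda$ has a basis $g_1,g_2$ with $|g_i|\le\varepsilon:=4/R$. Every point of the plane is then within $\varepsilon$ of $\Lambda$. The letter $c$ denotes constants that depend only on $\Delta_0$ and on constants chosen earlier. Finitely many occur, and $R$ is chosen last.

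A polynomial is *small* if it lies in $A_{c\varepsilon}$, and *deep* if it lies in $A_{1-c\varepsilon}$. We write $y\equiv y'$ if
$$y-y'=\beta_0P_0+\beta_1P_1+\beta_2P_2\quad\text{with small }\beta_l .$$
Let $J$ be the linear span of $P_0,P_1,P_2$. Throughout, $P\in W$ is generic.

**Lemma 1.** *Let $\delta\in A_{1+c\varepsilon}$, and suppose that $\varphi(\delta ba)=0$ for all $a\in V$ and all deep $b$. Then $\delta\equiv0$. In case (N) we assume $\delta(o)=0$, and require the hypothesis only for $b$ with $b(o)=0$.*

*Proof.* The functional $\ell(y)=\varphi(\delta y)$ vanishes on the ideal $(P_1,P_2)$. By the Euler–Jacobi theorem it also vanishes on $\alpha P$ for small $\alpha$. Write any exponent as $k=2m+r$ with $r\in\{0,g_1,g_2,g_1+g_2\}$. Then
$$z^k=z^{m+r}a_m+\kappa z^r .$$
In cases (E) and (O) it follows that $\ell(z^k)=\kappa\,\ell(z^r)$ for $|k|\le2-c\varepsilon$.

In case (O) we have $1\in V$, so $\ell(z^r)=0$ and $\ell$ vanishes on $A_{2-c\varepsilon}$.

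In case (E), the restriction of $\ell$ to $A_{2-c\varepsilon}$ is a combination of the values at the four fixed points. Since $P$ is nonzero there and $\ell(z^rP)=0$, all four coefficients vanish.

In case (N), the same argument applies to $y\mapsto\ell((z^{g_i}-1)y)$, and shows that this functional is a multiple of $y(o)$. Telescoping along lattice paths close to straight segments, write $y-y(o)=\sum(z^{g_i}-1)y_i$, with a loss of $c\varepsilon$ in the degree. We find that $\ell(y)-\ell(1)y(o)$ is a first derivative of $y$ at $o$. It vanishes for $y=P_1,P_2$, and the Hessian of $P$ at $o$ is nondegenerate. Hence $\ell(y)=\ell(1)y(o)$ on $A_{2-c\varepsilon}$.

In all cases there is thus an element $\beta\in\mathcal M$ with $\beta P=\delta$ which annihilates $A_{2-c\varepsilon}$. In case (N), its value at $o$ is chosen to cancel $\ell(1)y(o)$. By (3), $\beta$ is represented by a small polynomial $\beta_0$. Now apply (2) to $\delta-\beta_0P$. $\square$

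**Lemma 2.** *(a) If the $\beta_l$ are small and $\sum\beta_lP_l\in A_1$, then they are constants. If the sum lies in $A_1^\circ$, they vanish.*

*(b) If $f$ is small and every $fa_m$ is congruent to an element of $A_1$, then $f$ is supported in $\mathcal R\cup\{0\}$.*

*Proof.* Each statement says that a linear system, with coefficients depending linearly on $P$, has only the evident solutions. By semicontinuity of rank, it suffices to check this for one element of $W$, which need not be generic. Take $P=c_0+\sum_v c_vz^v$, where $v$ runs over the vertices of $\Delta$ and all $c_v\ne0$. Then
$$
\sum_l\beta_lP_l=c_0\beta_0+\sum_\mu\sum_v c_v\,\ell_\mu(v)\,z^{v+\mu}.
$$
Here $\ell_\mu$ is the affine function whose three coefficients are the coefficients of $z^\mu$ in the $\beta_l$. No two terms overlap.

Say that $v$ *protrudes* if $v+\mu\notin\Delta$. This holds for both ends of each edge with $\nu(\mu)>0$. As $\Delta$ has at least six edges, at least three vertices protrude if $\mu\neq0$. At least four protrude if $\mu$ is not parallel to an edge. An affine function vanishing at three vertices is zero, and (a) follows.

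For (b), suppose that $z^\lambda$ occurs in $f$, and that $k=\nu(\lambda)\ge2$ for an edge $\Gamma$ lying on the line $\nu=H$. Let $m$ be an interior lattice point with $\nu(m)>H-k$. Then $z^{m+\lambda}$ occurs in $fa_m$, and $m+\lambda\notin\Delta$. So, in the congruence for $fa_m$,
$$
m+\lambda=v+\mu,\qquad \ell_\mu(v)\ne0 \tag{10}
$$
for some vertex $v$. In particular, every such $m$ is within $c\varepsilon$ of a vertex.

The line $\nu=H-1$ cuts out of $\Delta$ a chord longer than $\Gamma$. If $\Gamma$ had lattice length at least two, this chord would contain a lattice point far from all vertices. So $\Gamma$ is primitive. The chord contains an interior lattice point $v-\eta$, where $v$ is an end of $\Gamma$, $\nu(\eta)=1$ and $|\eta|\le c\varepsilon$.

Apply (10) successively to $v-j\eta$ for $j=1,\dots,k-1$. This shows that all these points are interior and that $|j\eta|\le c\varepsilon$. The lattice vector $\lambda-k\eta$ is therefore parallel to $\Gamma$ and shorter than $\Gamma$, so it is zero. For $m=v-\eta$ we get $\mu=(k-1)\eta$.

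The vectors $\eta$ and $\Gamma$ form a basis of $\Lambda$, so $\eta$ and $\Gamma/N$ form a basis of $\Lambda_0$. If $\eta$ were parallel to an edge, this would bound its length in terms of $\Delta_0$, which is excluded for large $R$. Hence at least four vertices protrude. The vertex $-v$ is not among them, since $-v+\mu$ is interior. But $fa_m$ is supported near $\pm v$, so $\ell_\mu$ vanishes at three vertices. This contradicts (10). $\square$

**Lemma 3.** *Let $\rho:V\to A_1$ be linear. Suppose that every relation $\sum\alpha_jy_j=0$, with small $\alpha_j$ and $y_j\in V$, implies $\sum\alpha_j\rho(y_j)\equiv0$. Then there is a polynomial $f$ supported in $\mathcal R\cup\{0\}$ such that $\rho(a)-fa\in J$ for all $a\in V$.*

*Proof.* Put $\chi_i=z^{g_i}-z^{-g_i}$. Then
$$
a_{m+g_i}-z^{-g_i}a_m=\chi_iz^m. \tag{11}
$$
For $|m|\le 1-2\varepsilon$ define
$$F_i(m)=z^{-m}\big(\rho(a_{m+g_i})-z^{-g_i}\rho(a_m)\big).$$
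Fix $i$. If $|m-m'|\le4\varepsilon$, then (11) and the hypothesis give
$$F_i(m')-F_i(m)=\sum_l\beta_l(m,m')P_l,$$
where $\beta_l(m,m')$ is supported within $c\varepsilon$ of $-m$. By Lemma 2(a), these coefficients are unique.

Hence each $\beta_l$ is a Čech cocycle for the covering of the convex set $(1-4\varepsilon)\Delta$ by the open balls of radius $2\varepsilon$ around lattice points. It is therefore a coboundary: $\beta_l(m,m')=\gamma_l(m')-\gamma_l(m)$.

Fix an exponent $k$. The coefficient of $z^k$ in $\gamma_l(m)$ can change between neighbouring points $m$ only within $c\varepsilon$ of $-k$. After enlarging the constant, any two points outside this neighbourhood can be joined in the polygon without meeting the original one. So the coefficient has a single value at all points far from $-k$. Subtracting that value for each $k$, we make every $z^m\gamma_l(m)$ small.

The polynomial $f_i=F_i(m)-\sum_l\gamma_l(m)P_l$ does not depend on $m$, and
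$$
\rho(a_{m+g_i})-z^{-g_i}\rho(a_m)\equiv f_iz^m \qquad (|m|\le1-4\varepsilon). \tag{12}
$$
Thus $f_iz^m\in A_{1+c\varepsilon}$ for all these $m$. Taking $m$ near the boundary, in the direction of any exponent of $f_i$, we see that $f_i$ is small.

By (11), (12) at $m=0$ and the hypothesis, $\chi_2f_1-\chi_1f_2\equiv0$. This polynomial is small, so it vanishes by Lemma 2(a). Since $\chi_1,\chi_2$ are coprime, $f_i=f\chi_i$ with $f$ small.

Put $\rho'(a)=\rho(a)-fa$. By (11) and (12), $\rho'(a_{m+g_i})\equiv z^{-g_i}\rho'(a_m)$ for deep $a_m$. Replacing $m$ by $-m-g_i$ gives $\rho'(a_m)\equiv z^{-g_i}\rho'(a_{m+g_i})$. Hence $\chi_i\rho'(a_m)\equiv0$, say
$$\chi_i\rho'(a_m)=\sum_l\beta_{il}P_l .$$
By uniqueness, $\chi_2\beta_{1l}=\chi_1\beta_{2l}$. So $\chi_1$ divides each $\beta_{1l}$, and $\rho'(a_m)\equiv0$ for deep $a_m$.

For any other interior $m$, choose $\lambda$ with $|\lambda|\le c\varepsilon$ such that $a_{m-\lambda}$ and $a_{m-2\lambda}$ are deep. The relation
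$$a_m=(z^\lambda+z^{-\lambda})a_{m-\lambda}-a_{m-2\lambda}$$
then gives $\rho'(a_m)\equiv0$ as well. By Lemma 2(b), $f$ is supported in $\mathcal R\cup\{0\}$. Thus $\rho'(a)\in A_1$, and Lemma 2(a) gives $\rho'(a)\in J$. $\square$

*Proof of Theorem 3.* We use repeatedly that $\varphi$ vanishes on polynomials of parity $-\kappa$. This allows us to replace a factor under $\varphi$ by its component of the relevant parity.

*Step 1: infinite order.* Suppose that a nonzero multiple of $D-\sigma D$ equals $\operatorname{div}g$ on the generic curve. Write $d\log g=y\omega_0$, with $y\in A_1$ of parity $-\kappa$. By (5) and Lemma 1, $y\equiv0$, so $y\in J$ by Lemma 2(a). Hence $d\log g$ is a constant combination of $d\zeta_1,d\zeta_2$. Its residues vanish on two non-parallel edges, so it is zero. This contradiction proves (a).

*Step 2: the period map is an immersion.* Let $u\in W$ satisfy $\partial_u\tau=0$. By (4) and Lemmas 1 and 2(a), $u\in J$. By parity, $u$ is a multiple of $P$.

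*Step 3: the very general Prym variety is simple.* Otherwise the family splits up to isogeny over a finite cover of an open subset of $B$. By (4), we obtain a projector $e\ne0,1$ of $V$ with
$$\varphi(u\,e(a)\,a')=\varphi(u\,a\,e(a'))\qquad (u\in W).$$
Take a relation $\sum\alpha_jy_j=0$ as in Lemma 3, and $a,b$ as in Lemma 1. Using the component of $\alpha_jb$ in $W$ as $u$, we get
$$\sum_j\varphi\big(\alpha_jb\,e(y_j)\,a\big)=\sum_j\varphi\big(\alpha_jb\,y_j\,e(a)\big)=0 .$$
By Lemmas 1 and 3, $e(a)-fa\in J$ for some $f$, which is small.

Since $J\cap A_1^\circ=0$, we have $e(a)=fa$ for deep $a$. Then $e^2=e$ gives $f^2=f$, so $f$ is $0$ or $1$. Using $J\cap A_1^\circ=0$ again, we find that $e$ is $0$ or $1$, a contradiction.

*Step 4: invariants have no poles.* Pass to a power of $\Psi$ and to a finite cover of an open subset of $B$. Then $\Psi$ is a translation of infinite order on a family of abelian varieties. By Step 3, all its orbits in a very general fibre are Zariski dense.

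Consider the graph of all branches of an invariant algebraic function or bivector field. The set over which this graph fails to be a finite unramified covering is closed, proper and $\Psi$-invariant. It therefore misses the very general fibre, and is empty after shrinking $B$.

Locally over $B$, each branch is thus holomorphic in the linear coordinates $w\in\mathbb C^h$. It is invariant under $w\mapsto w+\gamma$ for all $\gamma$ in a sublattice of finite index in $\mathbb Z^h+\tau\mathbb Z^h$. In particular, an integral does not depend on $w$.

*Step 5: the cubic condition.* Let $\{\cdot,\cdot\}$ be a branch of an invariant bivector field, and let $F,F'$ be local functions on $B$. The bracket $\{F,F'\}$ is periodic, hence independent of $w$.

Under $w\mapsto w+\gamma$, the bracket $\{F,w_j\}$ increases by $\{F,\gamma_j\}$, which is independent of $w$. So $\{F,w_j\}$ is affine in $w$. Its increments vanish for the periods in $\mathbb Z^h$, so it is independent of $w$. Therefore $\{F,\tau_{jl}\}=0$ for all $j,l$. By Step 2, the functions on $B$ are in involution.

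Consequently, at a generic point of $B$ there is a linear map $\rho:V\to W$ such that $\{F,w_j\}=\partial_{\rho(b_j)}F$.

The bracket $\{w_j,w_k\}$ increases by $\{\gamma_j,w_k\}+\{w_j,\gamma_k\}$. By the same reasoning this increment vanishes, so $\{\tau_{jl},w_k\}=\{\tau_{kl},w_j\}$. In view of (4), the trilinear form $\varphi(\rho(a)a'a'')$ on $V$ is totally symmetric.

Take a relation $\sum\alpha_jy_j=0$ and $a,b$ as before. Using the component of $\alpha_jb$ in $V$, we get
$$\sum_j\varphi\big(\rho(y_j)\,\alpha_jb\,a\big)=\sum_j\varphi\big(\rho(a)\,\alpha_jb\,y_j\big)=0 .$$
By Lemmas 1 and 3, $\rho(a)-fa\in J$ with $f$ supported in $\mathcal R\cup\{0\}$. Taking components of parity $\kappa$, we may assume that $f$ is odd and that $\rho(a)=fa$ modulo $P$. This is (9). $\square$

**Corollary 2.** *There is an absolute constant $R$ with the following property. If every nonzero $\lambda\in\Lambda\subset A_2$ satisfies $\max_i|\lambda_i|\ge R$, then $\Phi_\Lambda$ is Liouville integrable if and only if the set $\mathcal R$ in (1) is nonempty.*

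*Proof.* Sufficiency is Corollary 1. Let $\mathcal R=\emptyset$. By Theorems 1 and 3, the map has exactly $3N-h$ independent algebraic integrals, where $h>0$. They are Casimir functions of any invariant bracket, so the rank of such a bracket satisfies $2r\le h$. Hence $3N-h<3N-r$. $\square$

**Remark.** The lattice $mA_2$ is spanned by $(m,-m,0)$ and $(0,m,-m)$. Replace the second vector by $(1,m-1,-m)$. The shortest period still has length $m$, but now $(d_1,d_2,d_3)=(1,1,m)$, and $\mathcal R=\emptyset$ for $m\ge3$. So for large $m$ the first torus is tri-Hamiltonian, while the second is not Liouville integrable.

The negative case is the typical one. For prime $N$, the set $\mathcal R$ is nonempty only if $\Lambda$ contains a root of $A_2$. Thus all but a bounded number of the $N+1$ sublattices of prime index $N$ give maps that are not Liouville integrable.

**Remark.** The proof of Theorem 3 does not use the Jacobi identity. It does use algebraicity, and some such assumption is needed. Near a real invariant torus with nondegenerate frequency map, one can always build an invariant bracket by declaring the frequencies conjugate to the angles.

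## 6. Electrical networks and star-triangle map

The star-triangle map of electrical networks is a form of the discrete BKP equation. Consider a planar graph with period lattice $\Lambda_0$. Assume that it is minimal, that is, no zig-zag path crosses itself and no two cross twice. Let $\Delta_0$ be the Newton polygon of its Laplacian, and let $Y_\Lambda$ be the space of $\Lambda$-periodic complex conductances up to a common factor. Its Newton polygon is $\Delta=N\Delta_0$.

The space $Y_\Lambda$ is an isotropic subvariety of the dimer integrable system [11], so it does not inherit that system's bracket. George [9, Theorem 1.1] proved that the spectral transform identifies $Y_\Lambda$ birationally with the variety $\mathcal P$ of case (N). He also showed that the *cluster transformations*, that is, the sequences of star-triangle moves returning the graph to itself, act on $\mathcal P$ as shifts. He asked for a compatible Poisson structure for which the Prym fibration is Lagrangian. Theorems 2 and 3, with the count in the proof of Corollary 2, give the following answer.

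**Theorem 4.** *If $\mathcal R\neq\emptyset$, then $Y_\Lambda$ carries a rational Poisson bracket, invariant under all cluster transformations, for which the Prym varieties are Lagrangian in the symplectic leaves.*

*Suppose instead that $\mathcal R=\emptyset$, that $\Delta_0$ is not a parallelogram, and that all nonzero periods have length at least the constant $R$ of Theorem 3. Then no cluster transformation of infinite order is Liouville integrable.*

**Remark.** For the honeycomb lattice, $\mathcal R$ is again the set (1). A power of the cube recurrence is the translation by a nonzero multiple of $D_1-\sigma D_1$, so it has infinite order by Theorem 3(a). Thus, for long periods, the cube recurrence and the spherical cosine law are Liouville integrable for exactly the same lattices.
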